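\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{An Equivalence Principle for Optimization Problems on\\ Random Kernel Matrices with Polynomial Scalings}
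\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimization problems and Gibbs measures whose coupling matrix $A$ is a random kernel matrix. For $n\asymp d^\ell$ points on the sphere in $\R^d$, Lu and Yau showed that $A$ has the limiting spectrum of a shifted Wishart matrix plus an independent GOE matrix. We determine what $A$ is equivalent to beyond its spectrum. Remove the components of the kernel of degree below $\ell$, and take any Hamiltonian that is an arbitrary function of bounded spins $\sigma$ and a Lipschitz function of the fields $A\sigma$. At every temperature, its free energy is asymptotically that of an explicit model: the Wishart-plus-GOE matrix in which a slowly growing number of Gaussian features are replaced by Hermite polynomials of degree $\ell$. The correction is invisible to the spectrum and to a bounded number of Lipschitz first-order iterations. It cannot be omitted in general, as the densest subgraph problem shows.

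The result follows from a variational formula for a class of kernels on arbitrary probability spaces. The formula also gives the Parisi value for kernels with small integral operators, and the maximum cut, to second order, of random induced subgraphs of pseudorandom graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Draw $x_1,\ldots,x_n$ independently from the uniform distribution on the unit sphere $\mathcal S^{d-1}$, and form the inner-product kernel matrix
\begin{equation}\label{eq:A}
A_{ij}=\frac1{\sqrt n}\,f_d(\sqrt d\,x_i\T x_j)\,\mathbf 1_{i\ne j}.
\end{equation}
In the polynomial regime $n/d^\ell\to\kappa\in(0,\infty)$, Lu and Yau \cite{LY} proved that the empirical spectral distribution of $A$ has the same limit as that of
\begin{equation}\label{eq:B}
B=\frac\theta n\,(GG\T-pI)+\gamma H .
\end{equation}
Here $G\in\R^{n\times p}$ has independent standard Gaussian entries, $p\sim d^\ell/\ell!$, and $H$ is an independent GOE matrix. The constants $\theta,\gamma$ come from the orthogonal polynomial expansion of $f_d$.

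A kernel matrix is usually formed in order to solve some other problem. One clusters the data, looks for a large cut or a dense subgraph, defines an Ising model, or runs an iterative algorithm. The outcome is not a function of the eigenvalues, so it is natural to ask whether $B$ can still stand in for $A$. The usual universality arguments exchange one entry at a time. They are not available here, because the $n^2$ entries of $A$ are functions of $nd$ random numbers, and $d$ can be an arbitrarily small power of $n$.

This paper answers the question for kernels with no components of degree below $\ell$. Theorem~\ref{thm:sphere} gives a matrix $\widetilde B$ that has the same free energy as $A$ for \emph{every} Hamiltonian $F(\sigma,A\sigma)$ with bounded spins and Lipschitz dependence on the fields. No convexity, symmetry or restriction on the temperature is needed. The matrix $\widetilde B$ differs from $B$ by a non-Gaussian term whose rank may grow as slowly as one likes. It follows that every value attainable on $B$ is attainable on $A$. The converse holds for $\ell=1$ and can fail for each $\ell\ge2$.

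The sphere plays a small role in the proof. Theorem~\ref{thm:general} treats kernels on an arbitrary probability space under conditions on the integral operator and on quadratic forms. It expresses the free energy as a supremum of free energies of $B$ plus a block matrix of bounded rank.

Section~\ref{sec:results} states the results, and Section~\ref{sec:related} compares them with earlier work. Theorem~\ref{thm:general} is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:sphere} and the corollaries are deduced in Section~\ref{sec:sphere}. Section~\ref{sec:summary} lists open problems, and the appendix contains two empirical process bounds.

\subsection{Notation}

\emph{Vectors and matrices}: $|\cdot|$ is the Euclidean or Frobenius norm. $P_E$ is the orthogonal projection onto $E$, and $P_E^\perp=I-P_E$. An integer $r\ge1$ is fixed throughout. For $\rho,\tau\in\R^{n\times r}$ with rows $\rho_i,\tau_i\in\R^r$, set
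\[
\|\tau\|=\frac1n\sum_i|\tau_i|,\qquad \langle\rho,\tau\rangle=\frac1n\sum_i\rho_i\T\tau_i,\qquad \cX=\{\sigma\in\R^{n\times r}:\max_i|\sigma_i|\le1\}.
\]
The cut norm of an $n\times n$ matrix is $\|M\|_\square=\max_{\sigma\in\cX}\|M\sigma\|\le\|M\|_\op$. It is at most $r$ times its value for $r=1$. The off-diagonal entries of $H$ have variance $1/n$.

\emph{Kernels}: For a kernel $u(x,x')$ on a probability space, $\|u\|_\op$ is the norm of its integral operator on $L^2$. We write $\|u\|_\square$ for the supremum of $\EE[\psi(x)u(x,x')\psi'(x')]$ over $|\psi|,|\psi'|\le1$, with $x,x'$ independent. Thus $\|u\|_\square\le\|u\|_\op$.

\emph{Asymptotics}: All objects may depend on $n$ unless they are called fixed. We use $o_\PP$ and $O_\PP$ in the usual sense, and ``w.h.p.'' means with probability tending to one. A family is \emph{small} if it has $e^{o(n)}$ members. The truncation of $t\in\R$ to $[-K,K]$ is $[t]_K$. For a probability measure $\nu$ on $\cX$,
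\[
\Lambda_\nu[\Psi]=\frac1n\log\int e^{n\Psi(\sigma)}\,\nu(d\sigma).
\]

\section{An Asymptotic Equivalence Principle}\label{sec:results}

\subsection{Spherical Data}

Fix $L>0$. A \emph{problem} is a deterministic pair $(\nu,F)$. Here $\nu$ is any probability measure on $\cX$, and $F:\cX\times\R^{n\times r}\to\R$ is a measurable function with $F(\cdot,0)$ bounded and
\[
|F(\sigma,\tau)-F(\sigma,\tau')|\le L\|\tau-\tau'\| .
\]
Its free energy on the matrix $M$ is
\begin{equation}\label{eq:F}
\cF(M)=\Lambda_\nu[F(\sigma,M\sigma)] .
\end{equation}
For example, $F=\beta\langle\sigma,\tau\rangle$ gives Ising, Potts and vector spin models. Nonlinear functions of $\tau$ can be used to count approximate local optima or approximate fixed points of an iteration. Clearly $|\cF(M)-\cF(M')|\le L\|M-M'\|_\square$.

\begin{remark}\label{rem:ground}
Comparisons of free energies imply the same comparisons for $\sup_{\sigma\in\Sigma}F(\sigma,M\sigma)$. If $|\Sigma|\le e^{Cn}$, take $\nu$ uniform on $\Sigma$. Then $\beta^{-1}\Lambda_\nu[\beta F]$ is within $C/\beta$ of the maximum, and $\beta$ can be any large constant. If $\Sigma\subset\cX$ is arbitrary and $F$ is also Lipschitz in $\sigma$, first replace $\Sigma$ by an $\eps$-net for the norm $\max_i|\sigma_i|$. This costs $O(\eps(1+\|M\|_\square))$, and all matrices below have $\|M\|_\square=O_\PP(1)$.
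\end{remark}

Let $q_0,q_1,\ldots$ be the Gegenbauer polynomials, orthonormal for the law of $\sqrt d\,x_1\T x_2$. Let $N_k\sim d^k/k!$ be the dimension of the space of spherical harmonics of degree $k$.

\begin{assumption}\label{as:sphere}
For fixed $\ell\ge1$ and $\kappa>0$ we have $n/d^\ell\to\kappa$ and $f_d=\sum_{k\ge\ell}\mu_kq_k$. The variables $f_d(\sqrt d\,x_1\T x_2)^2$ are uniformly integrable.
\end{assumption}

One may take any fixed function bounded by a polynomial and subtract its components of degree below $\ell$. Those components create $o(n)$ eigenvalues of diverging size. They do not affect the limiting spectrum, but they would make the fields $A\sigma$ diverge.

Define $B$ by \eqref{eq:B} with
\[
p=N_\ell,\qquad \theta=\mu_\ell\sqrt{n/N_\ell},\qquad \gamma^2=\sum_{k>\ell}\mu_k^2 .
\]
Choose $m\to\infty$ with $m=o(d)$, and let $z_1,\ldots,z_n\sim\mathcal N(0,I_m)$ be independent of each other and of $G,H$. Let $(h_\alpha)_{|\alpha|=\ell}$ be the orthonormal Hermite polynomials of total degree $\ell$ in $m$ variables. Form $\widetilde G$ by replacing the first $\binom{m+\ell-1}{\ell}$ entries in the $i$th row of $G$ by $(h_\alpha(z_i))_{|\alpha|=\ell}$, and put
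\begin{equation}\label{eq:Bt}
\widetilde B=\frac\theta n(\widetilde G\widetilde G\T-pI)+\gamma H .
\end{equation}

\begin{theorem}\label{thm:sphere}
Under Assumption~\ref{as:sphere}, for every sequence of problems,
\[
\cF(A)-\cF(\widetilde B)\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

Since $\widetilde B-B$ has rank $o(n)$, the two matrices have the same limiting spectrum. Their free energies compare as follows.

\begin{corollary}\label{cor:B}
Suppose that Assumption~\ref{as:sphere} holds.
\begin{enumerate}
\item[(a)] For every sequence of problems, $\cF(A)\ge\cF(B)-o_\PP(1)$.
\item[(b)] We have $\cF(A)=\cF(B)+o_\PP(1)$ in each of these cases: $\ell=1$; $\mu_\ell\to0$; or $\mu_\ell\le0$ and $F=\beta\langle\sigma,\tau\rangle+F_0(\sigma)$ with $\beta\ge0$.
\item[(c)] Fix $\ell\ge2$, $\mu_\ell>0$ and $\gamma$. There is $t\in(0,1)$ such that, if $\kappa$ is large enough, then w.h.p.
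\[
\max_{\sigma\in\Sigma_t}\langle\sigma,A\sigma\rangle\ge\max_{\sigma\in\Sigma_t}\langle\sigma,B\sigma\rangle+1,\qquad \Sigma_t=\Big\{\sigma\in\{0,1\}^n:\sum_i\sigma_i=\lfloor tn\rfloor\Big\}.
\]
\end{enumerate}
\end{corollary}

\subsection{A Heuristic Explanation}

The degree-$k$ component of the field at site $i$ is a spherical harmonic of degree $k$, evaluated at $x_i$, whose coefficients depend on $\sigma$. A generic harmonic is nearly Gaussian. Special ones, such as $q_k(\sqrt d\,e\T x)$ for a unit vector $e$, are not. By correlating with a special harmonic, a configuration can produce a non-Gaussian field of size $\sqrt{n/N_k}$. This vanishes for $k>\ell$ and is of order one for $k=\ell$.

There are only $e^{o(n)}$ essentially different special directions, which is too few to exploit fluctuations of the sample. Moreover, one configuration can correlate appreciably with only boundedly many orthogonal directions. All that matters about them is therefore which joint laws they offer. These are the laws of Hermite polynomials of degree $\ell$, and \eqref{eq:Bt} supplies them.

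\subsection{General Kernels}

Now let $x_1,\ldots,x_n$ be independent samples from a standard probability space $(\Omega,\pi)$. We take $\pi$ atomless, which can be arranged by adjoining a uniform variable. Let $A_{ij}=n^{-1/2}k(x_i,x_j)\mathbf 1_{i\ne j}$, where
\[
k(x,x')=\frac\theta{\sqrt n}\,\phi(x)\T\phi(x')+k_0(x,x'),\qquad \theta_*:=\sup_n|\theta|<\infty .
\]

\begin{assumption}\label{as:general}
\leavevmode
\begin{enumerate}
\item[(a)] The map $\phi:\Omega\to\R^p$ satisfies $p\asymp n$ and $\EE\phi\phi\T=I$. The variables $(v\T\phi)^2$ are uniformly integrable over $n$ and unit vectors $v$, and
\begin{equation}\label{eq:quad}
\sup_{\|T\|_\op\le1}\EE|\phi\T T\phi-\tr T|=o(n).
\end{equation}
\item[(b)] The kernel $k_0$ is symmetric and $k_0^2$ is uniformly integrable. With $\gamma^2=\EE k_0^2$,
\[
\|k_0\|_\op=o(n^{-1/2}),\qquad \|k_0^2-\gamma^2\|_\square\to0 .
\]
\end{enumerate}
\end{assumption}

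No independence between $\phi$ and $k_0$ is assumed. If $\theta=0$, part (a) can be met by adjoining an independent Gaussian vector to $x$.

An \emph{equipartition} $\cP$ is a partition of $\Omega$ into $b$ labeled cells of measure $1/b$. Let $\chi(x)\in\R^b$ be $\sqrt b$ times the indicator vector of the cell of $x$, and set
\[
S=\EE\,\phi\chi\T,\qquad Q=S\T S .
\]
Thus $Q$ is the compression, to step functions, of the projection onto the span of the coordinates of $\phi$. In particular $0\preceq Q\preceq I$. Let $\cQ_b(\phi)$ be the set of all such matrices $Q$.

Let $X\in\R^{n\times b}$ have rows $\chi(x_i)\T$. Its law depends only on $b$. With $B$ as in \eqref{eq:B} and independent of $X$, define
\begin{equation}\label{eq:G}
\cG(Q)=\EE\,\Lambda_\nu\Big[F\Big(\sigma,\big(B+\tfrac\theta nXQX\T\big)\sigma\Big)-L\theta_*\big|(Q-Q^2)^{1/2}X\T\sigma/n\big|\Big].
\end{equation}
The last term charges $\sigma$ for the part of its structured field that the partition does not resolve.

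\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{as:general} holds, and take any sequence of problems.
\begin{enumerate}
\item[(i)] For every fixed $b$, we have $\cF(A)\ge\sup_{Q\in\cQ_b(\phi)}\cG(Q)-o_\PP(1)$.
\item[(ii)] For every $\eps>0$ there is a fixed $b_*$, independent of the problems, such that for large $n$
\[
\PP\Big(\cF(A)>\max_{b\le b_*}\ \sup_{Q\in\cQ_b(\phi)}\cG(Q)+\eps\Big)\le\eps .
\]
\end{enumerate}
\end{theorem}

The kernel therefore influences these free energies only through $\theta$, $p$, $\gamma$ and the finite-dimensional sets $\cQ_b(\phi)$.

\subsection{Algorithms and Spin Glasses}

Let $\sigma^1\in[-1,1]^n$ be deterministic, and consider the iteration
\[
\sigma^{t+1}=\varphi_t(\sigma^1,M\sigma^1,\ldots,\sigma^t,M\sigma^t)\in[-1,1]^n,\qquad 1\le t<r .
\]
Let $\psi_M=\psi(\sigma^1,M\sigma^1,\ldots,\sigma^r,M\sigma^r)$ be a real observable. We assume that $\varphi_t$ and $\psi$ are $L$-Lipschitz for $\|\cdot\|$ in each argument. They need not act coordinatewise. This covers projected gradient descent on the cube, and approximate message passing with bounded Lipschitz nonlinearities and deterministic Onsager coefficients.

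\begin{corollary}\label{cor:alg}
Under Assumption~\ref{as:sphere}, or under Assumption~\ref{as:general} with $\EE\phi=0$, we have $\psi_A-\psi_B\to0$ in probability.
\end{corollary}

Recall that $\max_{\sigma\in\{\pm1\}^n}\langle\sigma,H\sigma\rangle\to2\mathsf P_*$ in probability, where $\mathsf P_*\approx0.7632$ is given by the Parisi formula \cite{Tal,AC}.

\begin{corollary}\label{cor:SK}
Suppose that $k=k_0$ satisfies Assumption~\ref{as:general}(b). Then $\cF(A)-\cF(\gamma H)\to0$ in probability for every sequence of problems. In particular,
\[
\max_{\sigma\in\{\pm1\}^n}\langle\sigma,A\sigma\rangle=2\gamma\mathsf P_*+o_\PP(1).
\]
Let $\omega:\Omega^2\to\{0,1\}$ be symmetric with mean $\varrho$, and suppose that $\|\omega-\varrho\|_\op=o(n^{-1/2})$. Then the graph on $[n]$ with edge indicators $\omega(x_i,x_j)$ has maximum cut
\[
\tfrac14\varrho\,n^2+\tfrac12\mathsf P_*\sqrt{\varrho(1-\varrho)}\;n^{3/2}+o_\PP(n^{3/2}).
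\]
\end{corollary}

The first statement applies on the sphere whenever $f_d^2$ is uniformly integrable, $f_d$ has no components of degree below some fixed $j$, and $n=o(d^j)$. The second applies to $n=o(q)$ vertices sampled with replacement from the Paley graph on $\mathbb F_q$, for which $\|\omega-\varrho\|_\op=O(q^{-1/2})$.

\section{Related Work}\label{sec:related}

\emph{Spectra of kernel matrices}: Cheng and Singer \cite{CS} found the limiting spectrum of \eqref{eq:A} for $\ell=1$, and Fan and Montanari \cite{FM} studied its norm. The polynomial regime was treated by Lu and Yau \cite{LY} and, for a single Gegenbauer polynomial, by Misiakiewicz \cite{Mis}. Dubova, Lu, McKenna and Yau \cite{DLMY} allowed data with general independent coordinates. Condition \eqref{eq:quad} is the weak form of quadratic-form concentration that underlies the Marchenko--Pastur law \cite{Yas}. A stronger form yields optimal local laws \cite{FMPW,MM}. These results concern eigenvalues and resolvents, and do not determine \eqref{eq:F}.

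\emph{Spin glasses and first-order methods}: Universality of the Sherrington--Kirkpatrick free energy is known for independent couplings \cite{CH} and for some weakly correlated ones \cite{NPV}. Recent work covers classes of structured matrices at high temperature \cite{FMWW,MR}. For message passing with dependent or deterministic matrices, see \cite{DLS,GJKP,NLS}. The link between cuts and $\mathsf P_*$ for sparse random graphs is due to Dembo, Montanari and Sen \cite{DMS}. Rudelson and Vershynin \cite{RV} bound the cut norm of a random submatrix up to constants. We know of no earlier result that identifies low-temperature free energies for \eqref{eq:A} with a general nonlinear kernel.

\emph{Gaussian equivalence in learning}: Hu and Lu \cite{HL} proved Gaussian equivalence for convex learning with random features. Montanari and Saeed \cite{MS} treated non-convex risks, assuming that all admissible projections of the features are asymptotically normal. Closest in spirit to Theorem~\ref{thm:sphere} is the work of Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHLFM}. They showed that Gaussian equivalence fails for convex learning with quadratic scaling, and repaired it by retaining the non-Gaussian features singled out by the labels. The idea of a low-dimensional non-Gaussian correction is theirs. In our setting there are no labels, the optimizer itself selects the non-Gaussian directions, and the matrix also has a GOE component.

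\emph{Sources of the method}: Lemma~\ref{lem:compare} is a min--max version of the argument in \cite{MS}, where a logarithm is approximated by polynomials. The packing argument in Lemma~\ref{lem:clt} is the Gaussian shift method behind the dual Sudakov inequality \cite{LT}, and was suggested by its use in Lata{\l}a's chaos estimates \cite{Lat}. For Gaussian polynomials, conclusions of that kind follow from the fourth moment theorem \cite{NP,DS}. Section~\ref{sec:upper} uses the energy increment of the regularity lemmas \cite{FK,AFKS}. The sets $\cQ_b$ are analogous to the quotient sets of graph limit theory \cite{BCLSV}.

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Outline of the Proof}

We prove Theorem~\ref{thm:general} in two stages. First we replace the matrix generated by $k_0$ with $\gamma H$, keeping the features $\phi_i=\phi(x_i)$ unchanged. Then we condition on $H$ and study $\Phi\Phi\T/n$, where $\Phi$ has rows $\phi_i\T$. We show that $v\T\phi$ is nearly Gaussian whenever $v$ is nearly orthogonal to a certain small family of vectors. Problems restricted to such directions are universal. A regularity argument and an entropy argument then give the upper and lower bounds.

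Four elementary facts will be used repeatedly. Only Assumption~\ref{as:general}(a) is needed for them.
\begin{enumerate}
\item[(F1)] Let $t_K=\sup_{|v|\le1}\frac1n\sum_i(|v\T\phi_i|-K)_+$. Then $\lim_{K\to\infty}\limsup_n\EE t_K=0$, and the same holds for the rows of $G$. This is Lemma~\ref{lem:emp}(b), since $|\phi|^2/n$ is uniformly integrable by \eqref{eq:quad}.
\item[(F2)] There is a fixed $R\ge1$ such that $\|G\|_\op\le R\sqrt n$ with probability $1-e^{-cn}$ and, w.h.p.,
\[
\|\Phi\|_*:=\max_{V\in\R^{p\times r},\,|V|\le1}\|\Phi V\|=\max_{\sigma\in\cX}|\Phi\T\sigma/n|\le R .
\]
Indeed, $\sup_{|v|\le1}\frac1n\sum_i\min(|v\T\phi_i|,K)$ has mean at most $1+2\sqrt{p/n}$ by Lemma~\ref{lem:emp}(a). It concentrates by the bounded differences inequality, and the remainder is $t_K$.
\item[(F3)] Take a small deterministic family of functions on $\Omega$, each bounded in absolute value by $C(1+\sum_{s\le C}|v_s\T\phi|)$ for some unit vectors $v_s$. Their sample means are uniformly within $o_\PP(1)$ of their expectations. To see this, truncate using (F1), and apply Hoeffding's inequality and a union bound.
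\item[(F4)] For every problem and every orthogonal projection $P$, the quantity $\cF(GPG\T/n)$ is within $\eps$ of its mean with probability $1-e^{-c(\eps)n}$ for large $n$. The same holds for $\cF(B)$. This is Gaussian concentration: on the convex set $\{\|G\|_\op\le R\sqrt n\}$ these functions are $Cn^{-1/2}$-Lipschitz in the underlying standard Gaussians, and they grow at most quadratically outside it.
\end{enumerate}

\subsection{A Comparison Lemma}

Let $\Theta=\cX\times\Theta_1\times\Theta_2$, where $\Theta_1,\Theta_2$ have at most $e^{C_0n}$ elements. For bounded $\Psi$ on $\Theta$, put $\val(\Psi)=\Lambda_\nu[\max_{\Theta_1}\min_{\Theta_2}\Psi]$.

\begin{lemma}\label{lem:compare}
Given $\eps,K,C_0>0$, there is an integer $m_0$ with the following property. Let $(Z_i)_{i\in I}$ and $(Z_i')_{i\in I}$, with $I\subset[n]$, each be a family of independent random functions on $\Theta$. Suppose that $\EE Z_i'(\vartheta)^2\le C_0$ and
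\begin{equation}\label{eq:cf}
\Big|\EE\exp\Big(\ii\sum_{j\le m_0}t_jZ_i(\vartheta^j)\Big)-\EE\exp\Big(\ii\sum_{j\le m_0}t_jZ_i'(\vartheta^j)\Big)\Big|\le\frac1{m_0}
\end{equation}
for all $i$, all $\vartheta,\vartheta^j\in\Theta$ and all $|t_j|\le m_0$. Then, for every deterministic $\Psi$, the variables
\[
\val\Big(\Psi+\frac1n\sum_i[Z_i]_K\Big)\quad\text{and}\quad\val\Big(\Psi+\frac1n\sum_i[Z_i']_K\Big)
\]
have means within $\eps$ of each other. Each is within $\eps$ of its mean with probability at least $1-2e^{-\eps^2n/2K^2}$.
\end{lemma}

\begin{proof}
The last claim is the bounded differences inequality. For the first, replace $\max$ by $\frac1{\beta n}\log\sum e^{\beta n(\cdot)}$ and $\min$ by $-\frac1{\beta n}\log\sum e^{-\beta n(\cdot)}$. This changes the value by at most $2C_0/\beta$, so we fix $\beta=8C_0/\eps$.

Now exchange the summands one at a time. Adding $Z/n$ to a payoff increases $n$ times its smoothed value by
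\[
\Delta(Z)=\log\int\Big(\int\Big(\int e^{-\beta Z}d\nu_2\Big)^{-1}d\nu_1\Big)^{1/\beta}d\nu_0 .
\]
Here $\nu_0$ is a probability measure on $\cX$, and $\nu_1,\nu_2$ are successive probability kernels to $\Theta_1,\Theta_2$. None of them depends on $Z$.

If $|Z|\le K$, all the inner quantities lie in a compact subinterval of $(0,\infty)$ determined by $K$ and $\beta$. Approximate $\log t$, $t^{1/\beta}$ and $1/t$ uniformly by polynomials, in that order. Then $\Delta(Z)$ is within $\eps/8$ of a finite linear combination of averages of products $\prod_je^{-\beta Z(\vartheta^j)}$. The coefficients and the numbers of factors depend only on $\eps,K,\beta$, and the averaging measures do not depend on $Z$.

Each product, evaluated at $[Z_i]_K$, is a fixed bounded continuous function of finitely many values of $Z_i$. By L\'evy's continuity theorem and the second moment bound, its expectations under $Z_i$ and $Z_i'$ are arbitrarily close once $m_0$ is large. Hence $|\EE\Delta([Z_i]_K)-\EE\Delta([Z_i']_K)|\le\eps/2$. Summing over $i$ completes the proof.
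\end{proof}

\subsection{The GOE Component}

For $u\in\R^{n'}$ with $n'\le n$, and a fresh sample $x$, write $\xi(u)=n^{-1/2}\sum_{j\le n'}u_jk_0(x,x_j)$. We need a central limit theorem for $\xi(u)$ that holds for all bounded $u$ simultaneously.

\begin{lemma}\label{lem:weak}
For fixed $R'$, the following tend to zero in probability, uniformly over $u\in[-R',R']^{n'}$ and $|v|\le R'$:
\begin{gather}
\EE_x\xi(u)^2-\gamma^2|u|^2/n,\label{eq:var}\\
\EE_xe^{\ii\xi(u)+\ii v\T\phi(x)}-e^{-\gamma^2|u|^2/2n}\,\EE_xe^{\ii v\T\phi(x)} .\label{eq:weakclt}
\end{gather}
\end{lemma}

\begin{proof}
Let $k_2(y,y')=\EE_xk_0(x,y)k_0(x,y')$, so that $\EE_x\xi(u)^2=n^{-1}\sum_{j,l}u_ju_lk_2(x_j,x_l)$. We have $\|k_2\|_\op=o(n^{-1})$ and $\|k_2\|_{L^2}\le\gamma\|k_0\|_\op=o(n^{-1/2})$. By Lemma~\ref{lem:cut}, the terms with $j\ne l$ contribute $o_\PP(1)$ uniformly in $u$. Also $\EE|k_2(x_j,x_j)-\gamma^2|\le\|k_0^2-\gamma^2\|_\square\to0$. This proves the claim for \eqref{eq:var}.

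Now fix $u$, $v$ and $\eps>0$. We reveal the points $x_j$ in order and discard those that behave badly. Start with $\psi_0(x)=e^{\ii v\T\phi(x)}$, and set
\[
e_j=\Big|\EE_x\big[\psi_{j-1}(x)e^{\ii u_jk_0(x,x_j)/\sqrt n}\big]-e^{-\gamma^2u_j^2/2n}\,\EE_x\psi_{j-1}(x)\Big| .
\]
If $e_j\le\eps/n$, let $\psi_j=\psi_{j-1}e^{\ii u_jk_0(\cdot,x_j)/\sqrt n}$. Otherwise discard $j$ and let $\psi_j=\psi_{j-1}$. Since $|\psi_{j-1}|=1$, Taylor's formula gives
\[
n\,\EE[e_j\mid x_1,\ldots,x_{j-1}]\le C\Big(\sqrt n\,\|k_0\|_\op+\|k_0^2-\gamma^2\|_\square+\EE\min\big(k_0^2,|k_0|^3/\sqrt n\big)+\frac1n\Big).
\]
The right side tends to zero. So the conditional probability of discarding $j$ is at most some deterministic $\delta_n\to0$, independent of $j,u,v$. The probability that at least $\eps n$ indices are discarded is therefore at most $2^n\delta_n^{\eps n}$, which is superexponentially small.

Let $u'$ be $u$ with the discarded entries set to zero. By telescoping, \eqref{eq:weakclt} at $(u',v)$ has modulus at most $\eps$. A union bound shows that w.h.p.\ fewer than $\eps n$ indices are discarded for every $(u,v)$ in an $\eps$-net of size $e^{Cn}$, where we use the sup norm for $u$. Finally, \eqref{eq:var} and $\EE\phi\phi\T=I$ show that \eqref{eq:weakclt} changes by at most $C(|u-\hat u|/\sqrt n+|v-\hat v|)+o_\PP(1)$ between any two points $(u,v)$ and $(\hat u,\hat v)$, uniformly. This lets us restore the discarded entries and leave the net, at a cost $C\sqrt\eps+o_\PP(1)$.
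\end{proof}

\begin{proposition}\label{prop:goe}
Let $A'=\frac\theta n(\Phi\Phi\T-pI)+\gamma H$, with $H$ independent of the data. Then $\cF(A)-\cF(A')\to0$ in probability.
\end{proposition}

\begin{proof}
Let $A_0$ have entries $n^{-1/2}k_0(x_i,x_j)\mathbf 1_{i\ne j}$. The matrix $A-A_0-\frac\theta n(\Phi\Phi\T-pI)$ is diagonal with entries $\theta(p-|\phi_i|^2)/n$. Its cut norm is $o_\PP(1)$ by \eqref{eq:quad}. We absorb the shift $-\theta pI/n$ into $F$.

Split $[n]$ into $J$ intervals $I_1,\ldots,I_J$ of nearly equal length. The block diagonal parts of $A_0$ and $\gamma H$ have expected cut norm at most $CJ^{-1/2}+o(1)$, by Lemma~\ref{lem:cut} and the usual bound on the norm of a GOE matrix. Let $D_t$ have zero diagonal blocks, agree with $\gamma H$ in the rows and columns indexed by $I_1\cup\dots\cup I_t$, and agree with $A_0$ elsewhere. Since $J$ is arbitrary, it suffices to compare $\theta\Phi\Phi\T/n+D$ for $D=D_{t-1}$ and $D=D_t$, with $J$ and $t$ fixed.

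Fix $\eps>0$. By Lemma~\ref{lem:cut} and (F2), there is $R'$ such that $\|\Phi\|_*$, $\|D_{t-1}\|_\square$ and $\|D_t\|_\square$ are at most $R'$ with probability at least $1-\eps$. On this event, with $\lambda=L\theta_*R'$,
\begin{multline}\label{eq:game}
F\big(\sigma,\theta\Phi\Phi\T\sigma/n+D\sigma\big)\\
=\max_{V,\tau}\min_{U,\rho}\Big\{F(\sigma,\tau)-L\langle\rho,\theta\Phi V+D\sigma-\tau\rangle-\lambda\tr U\T(\Phi\T\sigma/n-V)\Big\}.
\end{multline}
The ranges are $|V|\le R'$, $\|\tau\|\le\theta_*R'^2+R'$, $|U|\le1$ and $\rho\in\cX$. Indeed, the minimum over $U,\rho$ produces two norm penalties that dominate the Lipschitz constants. Each range is a ball in a normed space of dimension $O(n)$, and the bracket is Lipschitz in each variable. At a cost $\eps$, we replace the ranges by deterministic nets of size $e^{C_0n}$.

Put $I=I_t$ and $I'=I_{t+1}\cup\dots\cup I_J$. Condition on everything except $(x_i)_{i\in I}$ and $(H_{ij})_{i\in I,j\in I'}$. The bracket is then a deterministic function, the same for both choices of $D$, plus $n^{-1}\sum_{i\in I}Z_i$, where
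\[
Z_i=-\phi_i\T(L\theta V\rho_i+\lambda U\sigma_i)-L\sum_{j\in I'}D_{ij}(\rho_i\T\sigma_j+\sigma_i\T\rho_j).
\]
The $Z_i$ are conditionally independent.

By Lemma~\ref{lem:emp}(b), we can fix $K$ so that truncating all $Z_i$ at $K$ costs at most $\eps$, with probability at least $1-\eps$. For the first term of $Z_i$ this is (F1). For the second, apply the lemma to the vectors $(\sqrt nD_{ij})_{j\in I'}$ and the set $[-1,1]^{I'}/\sqrt n$. When $D=D_{t-1}$, its variance hypothesis holds w.h.p.\ by \eqref{eq:var}, and its last term is small on average because $k_0^2$ is uniformly integrable. When $D=D_t$, the vectors are Gaussian.

A linear combination of values of $Z_i$, as in \eqref{eq:cf}, has the form $v\T\phi_i+\sum_{j\in I'}D_{ij}u_j$ with $|v|$ and $\max_j|u_j|$ bounded. Thus \eqref{eq:weakclt} shows that \eqref{eq:cf} holds w.h.p.\ for the two choices of $D$. Lemma~\ref{lem:compare} finishes the proof.
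\end{proof}

\subsection{Flat Directions}

Until Section~\ref{sec:finish} we use only Assumption~\ref{as:general}(a). A \emph{dictionary} is a small deterministic subset of the unit ball of $\R^p$. A \emph{flat set} is a set of the form
\[
\mathcal W(\cN,\eta)=\Big\{V\in\R^{p\times r}:|V|\le1,\ \max_{a\in\cN}|V\T a|\le\eta\Big\},
\]
where $\cN$ is a dictionary and $\eta>0$ is fixed. A finite intersection of flat sets contains a flat set. For a flat set $\cU$, define the seminorm $\|Y\|_\cU=\max_{U\in\cU}\tr U\T Y\le|Y|$.

\begin{lemma}\label{lem:clt}
Fix $b$ and $R',\delta>0$, and take a small family of events $\Omega'$ of probability $1/b$. There are a dictionary $\cN$ and a fixed $\eta>0$ such that, for large $n$,
\[
\big|\EE[e^{\ii v\T\phi}\mid\Omega']-e^{-|v|^2/2}\big|\le\delta
\]
for every $\Omega'$ in the family and every $v$ with $|v|\le R'$ and $\max_{a\in\cN}|v\T a|\le\eta$.
\end{lemma}

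\begin{proof}
Write $\EE'$ for expectation given $\Omega'$. All estimates are uniform in $\Omega'$. Set
\[
g(v)=\EE'e^{\ii v\T\phi},\qquad D(v)=\nabla g(v)+vg(v)\in\mathbb C^p .
\]
By Cauchy--Schwarz, $|\EE'[\psi\phi]|^2\le b\,\EE'|\psi|^2$ for every function $\psi$. Hence $|\nabla g|\le\sqrt b$. Differentiating $t\mapsto e^{t^2|v|^2/2}g(tv)$ gives
\[
|g(v)-e^{-|v|^2/2}|\le\max_{0\le t\le1}|v\T D(tv)| .
\]
It therefore suffices to show that $\{D(v):|v|\le R'\}$ has a small $2\eps$-net for each fixed $\eps$. The real and imaginary parts of the net points, divided by $\sqrt b+R'$ and collected over all $\Omega'$, then form the dictionary.

The Jacobian of $D$ at $u$ is $-\EE'[(\phi\phi\T-I)e^{\ii u\T\phi}]+u\nabla g(u)\T$. The first matrix has operator norm $O(1)$. By \eqref{eq:quad} and duality it has trace norm $o(n)$, uniformly in $u$. So the Jacobian has squared Frobenius norm at most $o(n)+2b|u|^2$.

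Fix $s>0$, and let $\zeta\sim\mathcal N(0,sI/p)$. The Gaussian Poincar\'e inequality shows that the total variance of $D(v+\zeta)$ tends to zero, uniformly over $|v|\le R'$. Its mean is
\[
\EE_\zeta D(v+\zeta)=\EE'\Big[e^{\ii v\T\phi}e^{-s|\phi|^2/2p}\big(\ii\phi+v+\ii s\phi/p\big)\Big]=e^{-s/2}D(v)+o(1)
\]
in Euclidean norm. Here we used the Cauchy--Schwarz bound above and $|\phi|^2/p\to1$ in probability. Thus $D(v)$ can be recovered from the very noisy observation $v+\zeta$: for large $n$ and all $|v|\le R'$,
\[
\PP(v+\zeta\in\mathcal A_v)\ge\tfrac12,\qquad \mathcal A_v=\{u:|e^{s/2}D(u)-D(v)|\le\eps\}.
\]
The density of $v+\zeta$ with respect to $\zeta$ has second moment $e^{p|v|^2/s}$. By Cauchy--Schwarz, $\PP(\zeta\in\mathcal A_v)\ge\frac14e^{-pR'^2/s}$. The sets $\mathcal A_v$ and $\mathcal A_{v'}$ are disjoint if $|D(v)-D(v')|>2\eps$. So a $2\eps$-separated set of values of $D$ has at most $4e^{pR'^2/s}$ elements. Since $s$ is arbitrary, its size is $e^{o(n)}$.
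\end{proof}

\begin{lemma}\label{lem:greedy}
Fix a flat set $\cU=\mathcal W(\cN,\eta)$ and $\eps,R'>0$. For every subspace $E_0$ and every $Y\in\R^{p\times r}$ with $|Y|\le R'$, there is a subspace $E$ spanned by $E_0$ and at most $(R'/\eta\eps)^2$ elements of $\cN$ such that
\[
|P_E^\perp Y|\le\eps\quad\text{or}\quad P_E^\perp Y/|P_E^\perp Y|\in\cU .
\]
In particular $|P_E^\perp Y|\le\|Y\|_\cU+\eps$.
\end{lemma}

\begin{proof}
Start with $E=E_0$. If neither alternative holds, some $a\in\cN$ has $|(P_E^\perp Y)\T a|>\eta\eps$. Adjoining $a$ to $E$ lowers $|P_E^\perp Y|^2$ by at least $\eta^2\eps^2$.
\end{proof}

For $E_0=\{0\}$, the possible subspaces form a small family $\mathfrak E$ of bounded dimension. Let $\cN^+$ be a union of $\frac12$-nets of their unit spheres. It is a dictionary, and
\begin{equation}\label{eq:plus}
|P_EY|\le2\sqrt r\max_{a\in\cN^+}|Y\T a|\qquad(E\in\mathfrak E,\ Y\in\R^{p\times r}).
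\end{equation}

\subsection{Universality of Restricted Problems}

From now on $R$ is as in (F2) and $\lambda=LR$. The \emph{$\cP$-labels} are the cells of $\cP$ that contain $x_1,\ldots,x_n$. Let $(\nu,F_\cP)$ be a problem that may depend on these labels. For flat sets $\cU,\cV$, define
\begin{align*}
\Psi_\cP(\sigma;\Phi)&=\max_{V\in R\cV}\big\{F_\cP(\sigma,\Phi V)-\lambda\|\Phi\T\sigma/n-V\|_\cU\big\},\\
\Gamma_\cP&=\EE_G\,\Lambda_\nu[F_\cP(\sigma,GG\T\sigma/n)] .
\end{align*}

\begin{proposition}\label{prop:flat}
Fix $b$, $\eps>0$, a flat set $\cU_0$, and a small family $\mathfrak P$ of equipartitions into $b$ cells, with repetitions allowed. There are flat sets $\cU\subset\cU_0$ and $\cV_0$ with the following property. For every flat $\cV\subset\cV_0$ and every choice of the problems, for large $n$,
\[
\PP\Big(\max_{\cP\in\mathfrak P}\big|\Lambda_\nu[\Psi_\cP(\cdot\,;\Phi)]-\Gamma_\cP\big|>\eps\Big)\le\eps .
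\]
\end{proposition}

\begin{proof}
It is enough to prove this with $C\eps$ in place of $\eps$, for small $\eps$.

\emph{Step 1: replacing $\Phi$ by $G$.} When $\|\Phi\|_*\le R$, we have as in \eqref{eq:game}
\[
\Psi_\cP=\max_{V,\tau}\min_{U,\rho}\Big\{F_\cP(\sigma,\tau)+L\langle\rho,\tau\rangle+\lambda\tr U\T V+\frac1n\sum_iZ_i\Big\},\qquad Z_i=-\phi_i\T(LV\rho_i+\lambda U\sigma_i).
\]
The ranges are $V\in R\cV$, $\|\tau\|\le R^2$, $U\in\cU$ and $\rho\in\cX$. Replace them by nets of size $e^{C_0n}$, with $C_0$ independent of the flat sets. Then truncate the $Z_i$ at a level $K$ chosen by (F1). Call the resulting value $w_\cP(\Phi)$. With probability at least $1-\eps$, it is within $\eps$ of $\Lambda_\nu[\Psi_\cP(\cdot\,;\Phi)]$ for all $\cP$ simultaneously. The same holds with $G$ in place of $\Phi$.

Take $m_0$ from Lemma~\ref{lem:compare}. Given the $\cP$-labels, the $x_i$ are independent, each distributed according to $\pi$ conditioned on a cell. Suppose that $\cV\subset\cU\subset\mathcal W(\cN,\eta)$. A linear combination as in \eqref{eq:cf} then equals $v\T\phi_i$, with
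\[
|v|\le2\lambda m_0^2,\qquad \max_{a\in\cN}|v\T a|\le2\lambda m_0^2\eta .
\]
By Lemma~\ref{lem:clt}, applied to all cells of all members of $\mathfrak P$, we can choose $\cU\subset\cU_0$ so that \eqref{eq:cf} holds for $\Phi$ and $G$. Lemma~\ref{lem:compare} and a union bound show that w.h.p.\ $|w_\cP(\Phi)-\EE_Gw_\cP(G)|\le2\eps$ for all $\cP$.

Let $\mathfrak E$ and $\cN^+$ correspond to $\cU$, $\eps$ and $R'=2R$. By \eqref{eq:plus}, we can choose $\cV_0\subset\cU$ so that $|P_EV|\le\eps$ for all $V\in R\cV_0$ and $E\in\mathfrak E$. We now fix $\cP$ and its labels. Since $w_\cP(G)$ concentrates, it remains to show that w.h.p.\ $\Lambda_\nu[\Psi_\cP(\cdot\,;G)]$ is within $C\eps$ of $\Gamma_\cP$. The estimates below are uniform in $\cP$ and the labels. Write $Y=G\T\sigma/n$ and
\[
\cF_E=\Lambda_\nu[F_\cP(\sigma,GP_E^\perp Y)],\qquad \cF_0=\Lambda_\nu[F_\cP(\sigma,GY)] ,
\]
and assume $\|G\|_\op\le R\sqrt n$, so that $|Y|\le R$.

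\emph{Step 2: lower bound for $G$.} Multiply $G$ on the right by an independent Haar orthogonal matrix. This preserves its law and the Gibbs measure of $\cF_0$, and it rotates $Y$. For each $\sigma$, the rotated $Y$ lies outside $R\cV$ with probability at most $e^{o(n)-cn}$, by concentration on the sphere. So w.h.p.\ the set $\{\sigma:Y\in R\cV\}$ has Gibbs mass at least $\frac12$. Taking $V=Y$ on this set gives $\Lambda_\nu[\Psi_\cP]\ge\cF_0-o(1)$. By (F4), $\cF_0=\Gamma_\cP+o_\PP(1)$.

\emph{Step 3: upper bound for $G$.} For any $\sigma$ and $V\in R\cV$, apply Lemma~\ref{lem:greedy} to $Y-V$. It gives $E\in\mathfrak E$ with $|V-P_E^\perp Y|\le\|Y-V\|_\cU+2\eps$. Hence
\[
\Psi_\cP(\sigma;G)\le\max_{E\in\mathfrak E}F_\cP(\sigma,GP_E^\perp Y)+2\lambda\eps .
\]
Since $\mathfrak E$ is small, (F4) yields $\Lambda_\nu[\Psi_\cP]\le\max_E\EE\cF_E+2\lambda\eps+o_\PP(1)$.

The Gibbs measure of $\cF_E$ is independent of $GP_E$, and $\EE|P_EY|^2\le(\dim E)/n$ for each $\sigma$. So w.h.p.\ $|P_EY|\le n^{-1/4}$ on a set of Gibbs mass at least $\frac12$, and then $\cF_0\ge\cF_E-o(1)$. By (F4), $\EE\cF_E\le\Gamma_\cP+o(1)$ uniformly in $E$.
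\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

Fix a problem $(\nu,F)$. For an equipartition $\cP$, set
\[
\tilde\phi=\phi-\EE[\phi\mid\cP]=\phi-S\chi,\qquad \bar\sigma=X\T\sigma/n,\qquad Y=\Phi\T\sigma/n,\qquad W=Y-S\bar\sigma=\widetilde\Phi\T\sigma/n ,
\]
where $\widetilde\Phi$ has rows $\tilde\phi(x_i)\T$. Note that $|\bar\sigma|\le\sqrt b$. Since $\EE\tilde\phi\tilde\phi\T=I-SS\T$, we have
\[
\delta(\sigma):=|(Q-Q^2)^{1/2}\bar\sigma|=\|\tilde\phi\T S\bar\sigma\|_{L^2(\pi)} .
\]
We use the problems
\[
F_\cP(\sigma,\tau)=F(\sigma,\tau+XQ\bar\sigma)-L\delta(\sigma),
\]
and write $\cG_0(Q)=\EE\Gamma_\cP$. Changing one label changes $\Gamma_\cP$ by $O(1/n)$. So, uniformly over a small family of partitions with $b$ fixed,
\begin{equation}\label{eq:labels}
\Gamma_\cP=\cG_0(Q)+o_\PP(1).
\end{equation}
Next, $\Phi Y=\Phi W+XQ\bar\sigma+\widetilde\Phi S\bar\sigma$. By (F3) and a net for $\bar\sigma$, we have $\|\widetilde\Phi S\bar\sigma\|\le\delta(\sigma)+o_\PP(1)$. Therefore, uniformly in $\sigma$ and over such a family,
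\begin{equation}\label{eq:sandwich}
-o_\PP(1)\le F(\sigma,\Phi Y)-F_\cP(\sigma,\Phi W)\le2L\delta(\sigma)+o_\PP(1).
\end{equation}

We also need to refine partitions. Let $\xi=v\T\phi$ with $|v|=1$, and split each cell into $b'$ equal parts according to the quantiles of $\xi$. Within a cell, the oscillations of $[\xi]_K$ on the parts sum to at most $2K$. So the refinement $\cP'$ satisfies
\begin{equation}\label{eq:refine}
\|\xi-\EE[\xi\mid\cP']\|_{L^2}\le\|\xi-[\xi]_K\|_{L^2}+2K/\sqrt{b'} .
\end{equation}
By uniform integrability, this can be made as small as we like with $b'$ independent of $v$ and $n$.

\begin{proposition}\label{prop:upper}
For every $\eps>0$ there is $b_*$, independent of the problems, such that for large $n$, with probability at least $1-\eps$,
\[
\cF(\Phi\Phi\T/n)\le\max_{b\le b_*}\sup_{Q\in\cQ_b(\phi)}\cG_0(Q)+\eps .
\]
\end{proposition}

\begin{proof}
Again we may lose a constant factor in $\eps$. Let $J=\lceil4/\eps^2\rceil$. We construct small deterministic families $\mathfrak P_0,\ldots,\mathfrak P_{2J}$ of equipartitions into $b_0,\ldots,b_{2J}$ cells, starting from the trivial partition.

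Given $\mathfrak P_j$, choose a flat set on which $|S\T U|\le\eps/\sqrt{b_j}$ for all $\cP\in\mathfrak P_j$. This is possible because the columns of these matrices $S$ form a dictionary. Apply Proposition~\ref{prop:flat} with this set as $\cU_0$ and with accuracy $\eps/(2J+1)$. Call the resulting flat sets $\cU_j$ and $\cV_j$.

For $\cP\in\mathfrak P_j$, consider all subspaces $E$ allowed by Lemma~\ref{lem:greedy} for $\cV_j$, $\eps$ and $R$, with $E_0$ the range of $S$. For each pair $(\cP,E)$, apply \eqref{eq:refine} successively to an orthonormal basis of $E$. This gives a refinement $\cP'$ of $\cP$, with a fixed number $b_{j+1}$ of cells, such that
\begin{equation}\label{eq:meas}
\EE\big|P_E(\phi-\EE[\phi\mid\cP'])\big|^2\le\eps^2 .
\end{equation}
These refinements form $\mathfrak P_{j+1}$.

W.h.p.\ $\|\Phi\|_*\le R$, and every cell of every member of $\mathfrak P_j$ contains at most $2n/b_j$ sample points. Now take any $\sigma$. Given $\cP_j$, let $E_{j+1}$ be the subspace that Lemma~\ref{lem:greedy} assigns to $Y$, and let $\cP_{j+1}$ be the corresponding refinement. A subscript $j$ will refer to $\cP_j$. The step functions
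\[
s_j(x)=\bar\sigma_j\T\chi_j(x)=\frac{b_j}n\sum_{i:\ x_i\text{ in the cell of }x}\sigma_i
\]
form a martingale under $\pi$, with $|s_j|\le2$. Hence some odd $j<2J$ has $\|s_{j+1}-s_{j-1}\|_{L^2}\le\eps$. Since $S_j\bar\sigma_j=\EE\,\phi s_j\T$, it follows that
\[
|S_j\bar\sigma_j-S_{j-1}\bar\sigma_{j-1}|\le\eps,\qquad |S_{j+1}\bar\sigma_{j+1}-S_j\bar\sigma_j|\le\eps,\qquad |S_{j-1}\bar\sigma_{j-1}|\le2 .
\]

The columns of $S_{j-1}\bar\sigma_{j-1}$ lie in $E_j$. So \eqref{eq:meas} gives $\delta_j(\sigma)\le3\eps$. Next put $E=E_{j+1}$. By \eqref{eq:meas} and (F3), $|P_EW_{j+1}|\le\eps+o_\PP(1)$, and hence $|P_EW_j|\le2\eps+o_\PP(1)$. Also $P_E^\perp W_j=P_E^\perp Y$ is within $\eps$ of some $V\in R\cV_j$. Consequently
\[
|W_j-V|\le3\eps+o_\PP(1),\qquad \|Y-V\|_{\cU_j}\le|W_j-V|+\|S_j\bar\sigma_j\|_{\cU_j}\le4\eps+o_\PP(1).
\]
With \eqref{eq:sandwich}, this gives $F(\sigma,\Phi Y)\le\Psi_{\cP_j}(\sigma;\Phi)+C\eps+o_\PP(1)$, where $C$ depends only on $L$ and $R$.

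The error terms are uniform in $\sigma$, and $\bigcup_j\mathfrak P_j$ is small. Therefore
\[
\cF(\Phi\Phi\T/n)\le\max_j\max_{\cP\in\mathfrak P_j}\Lambda_\nu[\Psi_\cP]+C\eps+o_\PP(1).
\]
Proposition~\ref{prop:flat} and \eqref{eq:labels} finish the proof, with $b_*=b_{2J}$.
\end{proof}

\subsection{The Lower Bound}

The restricted problem tests the identity $V=W$ only in flat directions. We show that violating it in the other directions costs entropy.

\begin{proposition}\label{prop:lower}
For fixed $b$ and any sequence $Q\in\cQ_b(\phi)$, we have $\cF(\Phi\Phi\T/n)\ge\cG_0(Q)-o_\PP(1)$.
\end{proposition}

\begin{proof}
Let $\cP$ realize $Q$, and fix $\eps\in(0,1)$. By \eqref{eq:refine}, there is a fixed $b'$ such that each unit vector $a$ has a refinement $\cP_a$ into $bb'$ equal cells with
\[
\EE|a\T\tilde\phi-\zeta_a|\le\eps/2,\qquad \zeta_a=\EE[a\T\tilde\phi\mid\cP_a].
\]
We have $\EE[\zeta_a\mid\cP]=0$ and $|\zeta_a|\le K:=\sqrt{bb'}$. Put $t=\eps/K^2$ and $\eps_1=\eps^2/(10K^2)$. Then $t\eps=10\eps_1$ and $t^2K^2/2=5\eps_1$.

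Apply Proposition~\ref{prop:flat} to $\{\cP\}$, with accuracy $\eps_1$ and with $\cU_0$ chosen so that $|S\T U|\le\eps/\sqrt b$ on it. Call the resulting sets $\cU_1,\cV_1$. Let $\cN^+$ correspond to $\cU_1$, $\eps$ and $R'=2R+\sqrt b$. For $a\in\cN^+$ and $e$ a signed coordinate vector of $\R^r$, define
\[
T_{a,e}(\sigma)=\frac1n\sum_i\zeta_a(x_i)\,e\T\sigma_i,\qquad F_{a,e}=F_\cP+tT_{a,e} .
\]
The problem $F_{a,e}$ depends only on the $\cP_a$-labels. Apply Proposition~\ref{prop:flat} to the partitions $\cP_a$, indexed by $(a,e)$, with accuracy $\eps_1$ and $\cU_0=\cU_1$. This gives $\cU_2\subset\cU_1$ and $\cV_2$. Choose a flat set
\[
\cV\subset\cV_1\cap\cV_2\cap\mathcal W(\cN^+,\eps/R).
\]
Let $\Psi,\Gamma$ be associated with $(F_\cP,\cU_1,\cV)$, and $\Psi_{a,e},\Gamma_{a,e}$ with $(F_{a,e},\cU_2,\cV)$. With probability at least $1-2\eps_1$,
\begin{equation}\label{eq:two}
\Lambda_\nu[\Psi]\ge\Gamma-\eps_1,\qquad \Lambda_\nu[\Psi_{a,e}]\le\Gamma_{a,e}+\eps_1\quad\text{for all }a,e .
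\end{equation}

By Jensen's inequality, $e^{n(\Gamma_{a,e}-\Gamma)}$ is at most the average of $e^{ntT_{a,e}}$ over $G$ and over the Gibbs measure of $F_\cP(\sigma,GG\T\sigma/n)$. This measure depends on the data only through the $\cP$-labels. Given those labels, Hoeffding's lemma bounds the expectation of the average by $e^{5\eps_1n}$. By Markov's inequality and a union bound, w.h.p.\ $\Gamma_{a,e}\le\Gamma+6\eps_1$ for all $a,e$.

Call $\sigma$ \emph{regular} if $T_{a,e}(\sigma)\le\eps$ for all $a,e$. Since $\cU_2\subset\cU_1$, we have $\Psi_{a,e}\ge\Psi+tT_{a,e}$. An irregular $\sigma$ therefore has $\Psi(\sigma)\le\Psi_{a,e}(\sigma)-10\eps_1$ for some $a,e$. So irregular configurations contribute at most $e^{n(\Gamma-3\eps_1+o(1))}$ to $\int e^{n\Psi}d\nu$. By \eqref{eq:two}, regular ones contribute at least $e^{n(\Gamma-\eps_1-o(1))}$.

By (F3), w.h.p.\ every regular $\sigma$ satisfies $|W\T a|\le2\sqrt r\,\eps$ for all $a\in\cN^+$. For such $\sigma$ and any $V\in R\cV$, Lemma~\ref{lem:greedy} and \eqref{eq:plus} give
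\[
|W-V|\le\|W-V\|_{\cU_1}+7r\eps\le\|Y-V\|_{\cU_1}+8r\eps .
\]
Since $\lambda=LR$, it follows that $\Psi(\sigma)\le F_\cP(\sigma,\Phi W)+8r\lambda\eps$. By \eqref{eq:sandwich} and \eqref{eq:labels}, we obtain $\cF(\Phi\Phi\T/n)\ge\cG_0(Q)-C\eps$ with probability at least $1-\eps$ for large $n$. Here $C$ does not depend on $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:finish}

By Proposition~\ref{prop:goe}, it suffices to prove the theorem for $A'$. Propositions~\ref{prop:upper} and~\ref{prop:lower} hold for every sequence of problems, hence uniformly over problems. We may therefore apply them conditionally on $H$ to
\[
F_H(\sigma,\tau)=F(\sigma,\theta\tau-\theta p\sigma/n+\gamma H\sigma),
\]
which is $L\theta_*$-Lipschitz in $\tau$. The corresponding function $\cG_0(Q)$ has mean $\cG(Q)$ over $H$. For each $Q$, it is within $o_\PP(1)$ of this mean by Gaussian concentration.

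For fixed $b$, the bound $|\bar\sigma|\le\sqrt b$ shows that $\cG_0$ and $\cG$ are equicontinuous on the compact set $\{0\preceq Q\preceq I\}$, uniformly in $n$ and $H$. So $\sup_Q|\cG_0(Q)-\cG(Q)|=o_\PP(1)$. Both parts of the theorem follow. \qed

\section{The Spherical Model and the Corollaries}\label{sec:sphere}

\subsection{Verifying the Assumptions}

We use standard facts about spherical harmonics \cite{DX} and Wiener chaos \cite{Jan}. Let $\phi$ be an orthonormal basis of the spherical harmonics of degree $\ell$. Then $|\phi|^2=p$ and $q_\ell(\sqrt d\,x\T x')=\phi(x)\T\phi(x')/\sqrt p$. So \eqref{eq:A} has the required form, with $k_0$ generated by $f_d-\mu_\ell q_\ell$.

A homogeneous harmonic polynomial of degree $j$, evaluated at a standard Gaussian vector, lies in the $j$th Wiener chaos. Gaussian hypercontractivity and polar coordinates therefore give $\|v\T\phi\|_{L^4}\le3^{\ell/2}|v|$. In particular $q_\ell$ has bounded fourth moment, and $k_0^2$ is uniformly integrable.

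A kernel $u=\sum_{k\ge j}c_kq_k(\sqrt d\,x\T x')$ has eigenvalues $c_k/\sqrt{N_k}$, and $N_k$ increases with $k$. Hence
\begin{equation}\label{eq:zonal}
\|u\|_\op\le\|u\|_{L^2}/\sqrt{N_j} .
\end{equation}
With $j=\ell+1$, this gives $\|k_0\|_\op=o(n^{-1/2})$. With $j=1$, it shows that the centered version of $\min(k_0^2,K)$ has cut norm at most $K/\sqrt d$. Uniform integrability then gives $\|k_0^2-\gamma^2\|_\square\to0$. The same argument verifies the spherical example after Corollary~\ref{cor:SK}.

Finally, for $|\psi|\le1$, \eqref{eq:zonal} gives
\[
\big|\EE[\psi\,(\phi\phi\T-I)]\big|^2=p\,\EE\big[\psi(x)\psi(x')\big(q_\ell(\sqrt d\,x\T x')^2-1\big)\big]\le Cp/\sqrt d .
\]
Pairing with $T$, whose Frobenius norm is at most $\sqrt p$, proves \eqref{eq:quad}. Thus Assumption~\ref{as:general} holds.

Let $\phi'=((h_\alpha(z))_{|\alpha|=\ell},g)$ be a row of $\widetilde G$, with $g$ its Gaussian part. It is isotropic, and its marginals have bounded fourth moments by hypercontractivity. It satisfies \eqref{eq:quad} because only $o(n)$ of its coordinates are non-Gaussian. Since $\widetilde B$ has the form of $A'$, Section~\ref{sec:finish} shows that the conclusions of Theorem~\ref{thm:general} hold for $\widetilde B$. They hold with the same function $\cG$, and with $\cQ_b(\phi')$ in place of $\cQ_b(\phi)$.

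\subsection{Proof of Theorem~\ref{thm:sphere}}

By the equicontinuity of $\cG$, the theorem follows from the next lemma.

\begin{lemma}
For fixed $b$, the sets $\cQ_b(\phi)$ and $\cQ_b(\phi')$ converge to the same limit in Hausdorff distance.
\end{lemma}

\begin{proof}
Let $\Pi_\ell$ be the projection onto the $\ell$th Wiener chaos. Let $\cQ^*$ be the closure of the set of matrices $\EE[\chi\,(\Pi_\ell\chi)\T]$, taken over all equipartitions of all finite-dimensional Gaussian spaces. Since $\cQ^*$ is compact, it suffices to prove two statements for each model:
\begin{enumerate}
\item[(1)] all its matrices are within $o(1)$ of $\cQ^*$, uniformly;
\item[(2)] each matrix arising from a fixed Gaussian space $\R^{m'}$ is a limit of its matrices.
\end{enumerate}
Changing a partition on a set of measure $o(1)$ changes its matrix by $o(1)$. So we may assume that the cells of a given Gaussian partition have null boundaries, and we may allow cells of measure $1/b+o(1)$.

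\emph{The sphere.} Extend $s\in L^2(\mathcal S^{d-1})$ to Gaussian space by $\hat s(y)=s(y/|y|)$. Let $s_j$ be the component of $s$ of degree $j$. The function $\sum_{j>\ell}\hat s_j$ is orthogonal to all polynomials of degree at most $\ell$. For $j\le\ell$, the function $(|y|/\sqrt d)^j\hat s_j$ lies in the $j$th chaos, and it is within $o(1)\|s\|_{L^2}$ of $\hat s_j$ in $L^2$. Hence
\[
\|\Pi_\ell\hat s-\hat s_\ell\|_{L^2}=o(1)\|s\|_{L^2} ,
\]
which proves (1). For (2), pull a partition of $\R^{m'}$ back to the sphere through the first $m'$ coordinates of $\sqrt d\,x$. Since $|y|/\sqrt d\to1$ in probability, the extended indicators converge in $L^2$ to the original ones, and the same estimate applies.

\emph{The Hermite model.} Statement (2) follows by using partitions that depend only on $z$, since $m\to\infty$. For (1), fix $n$. Let $z'_{jt}$ be new independent standard Gaussians, and put
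\[
g_j^{(J)}=J^{-1/2}\sum_{t\le J}h_\ell(z'_{jt}),
\]
where $h_\ell$ is the univariate normalized Hermite polynomial. As $J\to\infty$, the vector $(z,g^{(J)})$ converges to $(z,g)$ in law and in all moments.

Let $\mathcal L$ be the Ornstein--Uhlenbeck generator in the variables $(z,z')$. We have $\mathcal Lg_j^{(J)}=-\ell g_j^{(J)}$, and $|\nabla g_j^{(J)}|^2\to\ell$ in every $L^q$ with $q<\infty$. By the chain rule, $u=h_\alpha(z)h_\beta(g^{(J)})$ satisfies
\[
\mathcal Lu=-(|\alpha|+\ell|\beta|)\,u+o(1)\quad\text{in }L^2 .
\]
The spectrum of $\mathcal L$ consists of integers, so $u$ is within $o(1)$ of the chaos of order $|\alpha|+\ell|\beta|$. This order equals $\ell$ exactly when $h_\alpha(z)h_\beta(g)$ is a coordinate of $\phi'$.

Let $\Pi'$ be the projection onto the span of these coordinates. We have shown that
\[
\Pi_\ell[P(z,g^{(J)})]=(\Pi'P)(z,g^{(J)})+o(1)\quad\text{in }L^2
\]
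for every polynomial $P$. Now take a partition of the $(z,g)$-space, and approximate its indicators by polynomials in $L^2$. The approximation persists under the law of $(z,g^{(J)})$ for large $J$, because the cell boundaries are null and the moments converge. So the matrix of the partition pulled back by $(z,g^{(J)})$ converges to the original matrix. Thus $\cQ_b(\phi')\subset\cQ^*$.
\end{proof}

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Since $\EE\phi=0$, the trivial partition has $Q=0$, and $\cG(0)=\EE\cF(B)$. Part (a) follows from Theorem~\ref{thm:general}(i) and (F4).

If $\ell=1$, then $\widetilde B$ and $B$ have the same law, and (b) follows from Theorem~\ref{thm:sphere} and (F4). In the other two cases of (b), we have $\cG(Q)\le\cG(0)+o(1)$ for every fixed $b$. Indeed, $\frac\theta nXQX\T$ either has vanishing norm or is negative semidefinite. Now use Theorem~\ref{thm:general}(ii).

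For (c), let $g\sim\mathcal N(0,1)$ and $\PP(g>g_t)=t$. Set $a_t=\EE[g;\,g>g_t]$ and $a_t'=\EE[h_\ell(g);\,g>g_t]$. As $t\to0$, we have $a_t\sim tg_t$ and $a_t'\sim tg_t^\ell/\sqrt{\ell!}$. Fix $t$ with $a_t'>a_t$, and take $\kappa>1$.

The Chevet--Gordon inequality \cite{Gor} bounds $\EE\max_{\Sigma_t}|G\T\sigma|$ by $\sqrt{np}$ plus the expected sum of the largest $\lfloor tn\rfloor$ of $n$ independent standard Gaussians. With Gaussian concentration, this gives $\max_{\Sigma_t}|G\T\sigma/n|\le a_t+\sqrt{p/n}+o_\PP(1)$. Since $\theta\sqrt{p/n}=\mu_\ell$,
\[
\max_{\Sigma_t}\langle\sigma,B\sigma\rangle\le\theta a_t^2+3\mu_\ell+2\gamma+o_\PP(1).
\]
One column of $\widetilde G$ is $(h_\ell(z_{i1}))_i$. Selecting the sites with the largest $z_{i1}$ gives
\[
\max_{\Sigma_t}\langle\sigma,\widetilde B\sigma\rangle\ge\theta a_t'^2-\mu_\ell-2\gamma-o_\PP(1).
\]
Now $\theta\to\mu_\ell\sqrt{\ell!\,\kappa}$, which is large when $\kappa$ is large. Theorem~\ref{thm:sphere} and Remark~\ref{rem:ground} finish the proof.
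\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
There is a constant $C$, independent of $b$, such that $\EE(\|B+\frac\theta nXQX\T\|_\op-C)_+\to0$ for fixed $b$, uniformly in $Q$. Also $\|M\sigma\|\le\|M\|_\op\|\sigma\|^{1/2}$ on $[-1,1]^n$. Apply Theorem~\ref{thm:general}(ii) to large multiples of $\|\tau\|-C\|\sigma\|^{1/2}$, with $\nu$ uniform on a fine grid as in Remark~\ref{rem:ground}. This yields
\begin{equation}\label{eq:holder}
\|A\sigma\|\le C\|\sigma\|^{1/2}+o_\PP(1)\quad\text{uniformly on }[-1,1]^n .
\end{equation}

Regard a candidate trajectory as a point $\sigma\in[-1,1]^{n\times r}$, which lies in $\cX$ after rescaling. Let $\Delta(\sigma,\tau)$ be the sum of the $\|\cdot\|$-errors in the initial condition and in the update equations, with $\tau$ in place of $M\sigma$. Consider
\[
v(M)=\max_\sigma\{\pm\psi(\sigma,M\sigma)-K\Delta(\sigma,M\sigma)\}.
\]
Evaluating at the true trajectory gives $v(B)\ge\pm\psi_B$.

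Fix $\eps>0$. By \eqref{eq:holder} and induction on $t$, there is $\eta>0$ such that w.h.p.\ $\Delta(\sigma,A\sigma)\le\eta$ implies $|\psi(\sigma,A\sigma)-\psi_A|\le\eps$. Moreover, this difference is w.h.p.\ bounded by a constant for all $\sigma$. So $v(A)\le\pm\psi_A+\eps$ w.h.p.\ once $K$ is a large constant. As in Corollary~\ref{cor:B}(a), the hypothesis $\EE\phi=0$ gives $v(A)\ge v(B)-o_\PP(1)$. Using both signs proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SK}]
The first claim is Proposition~\ref{prop:goe} with $\theta=0$. For the graph, take $k_0=\omega-\varrho$. Then $\gamma^2=\varrho(1-\varrho)$ and $k_0^2-\gamma^2=(1-2\varrho)k_0$, so Assumption~\ref{as:general}(b) holds. The cut defined by $\sigma\in\{\pm1\}^n$ has size
\[
\frac{\varrho n^2}4+\frac14\sum_{i\ne j}k_0(x_i,x_j)+\frac{n^{3/2}}4\Big(-\langle\sigma,A\sigma\rangle-\varrho n^{-3/2}\Big(\sum_i\sigma_i\Big)^2\Big).
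\]
The second term is centered and has variance $O(n^2)$. In the maximum of the third term we may replace $A$ by $\gamma H$. The maximizer of $-\langle\sigma,H\sigma\rangle$, up to a global sign, is uniform on $\{\pm1\}^n$ by symmetry. It therefore has $(\sum_i\sigma_i)^2=O_\PP(n)$, and the maximum of the bracket is $2\gamma\mathsf P_*+o_\PP(1)$.
\end{proof}

\section{Summary and Discussions}\label{sec:summary}

Theorems~\ref{thm:sphere} and~\ref{thm:general} extend the equivalence principle for kernel matrices from the spectrum to the free energies and ground states of all problems of the form \eqref{eq:F}. The Wishart-plus-GOE model remains correct up to a term of arbitrarily slowly growing rank. That term matters for global optimization, but not for a bounded number of Lipschitz first-order steps from a deterministic start.

Several questions remain. Our arguments give no useful rate of convergence. We have removed the components of degree below $\ell$; we expect them to act as constraints when they oppose the objective. Anisotropic data would require replacing $\theta$ by a general diagonal matrix. Finally, the theorems reduce kernel problems to explicit models but do not evaluate those models, except where a formula such as Parisi's is already known.

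\appendix

\section{Empirical Process Bounds}

\begin{lemma}\label{lem:emp}
Let $a,a_1,\ldots,a_{n'}$, with $n'\le n$, be i.i.d.\ in a separable Hilbert space, and let $\mathcal T$ be a subset of its unit ball.
\begin{enumerate}
\item[(a)] $\EE\sup_{w\in\mathcal T}\sum_i|a_i\T w|\le n'\sup_{w\in\mathcal T}\EE|a\T w|+2(n'\,\EE|a|^2)^{1/2}$.
\item[(b)] Suppose that the space is finite dimensional and $\sup_{\mathcal T}\EE(a\T w)^2\le C_0$. Then, for $K,R'\ge1$,
\[
\EE\sup_{w\in\mathcal T}\frac1n\sum_i(|a_i\T w|-K)_+\le\frac{C(C_0,R')}{K^{1/3}}+(2+\sqrt{C_0})\,\EE\big[|a|^2/n;\ |a|^2>R'n\big]^{1/2} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from symmetrization and the contraction principle \cite{LT}. In (b), the vectors with $|a_i|^2>R'n$ contribute at most the last term, by (a) and Cauchy--Schwarz. So we assume $|a|^2\le R'n$ and use the PAC-Bayesian method \cite{Cat}.

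Fix $t\ge1$, and let $\mathsf n_w=\mathcal N(w,t^{4/3}I/n)$. Put $I_i(u)=\mathbf 1\{|a_i\T u|>t\}$ and $P(u)=\EE I_1(u)$. By symmetry, $I_i(w)\le2\int I_i\,d\mathsf n_w$. Markov's inequality, with the second moment of $a\T w$ and the fourth moment of the Gaussian perturbation, gives
\[
\int P\,d\mathsf n_w\le4C_0t^{-2}+48R'^2t^{-4/3}\qquad(w\in\mathcal T).
\]
The relative entropy of $\mathsf n_w$ with respect to $\mathsf n_0$ is at most $nt^{-4/3}/2$. Let $Z(u)=\sum_iI_i(u)-2n'P(u)$, so that $\EE e^{Z(u)}\le1$. The Donsker--Varadhan inequality gives, for all $w\in\mathcal T$,
\[
\int Z\,d\mathsf n_w\le\tfrac12nt^{-4/3}+\log\int e^Z\,d\mathsf n_0 .
\]
The last term does not depend on $w$, and its mean is nonpositive. Hence $\EE\sup_{w}\frac1n\sum_iI_i(w)\le C(C_0,R')\,t^{-4/3}$. Integrating over $t\ge K$ proves (b).
\end{proof}

\begin{lemma}\label{lem:cut}
For every square-integrable kernel $u$ and every $n'$,
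\[
\EE\max_{\rho,\sigma\in[-1,1]^{n'}}\sum_{i\ne j}\rho_i\sigma_j\,u(x_i,x_j)\le4n'^2\|u\|_\square+16n'^{3/2}\|u\|_{L^2} .
\]
\end{lemma}

\begin{proof}
The sum is four times the average, over all $I\subset[n']$, of its part with $i\in I$ and $j\notin I$. Fix $I$ and condition on $(x_j)_{j\notin I}$. Apply Lemma~\ref{lem:emp}(a) to $a=(u(x,x_j))_{j\notin I}$ and the rescaled cube. This bounds the expected maximum of that part by
\[
n'\,\EE\sup_{|\psi|\le1}\sum_{j\notin I}\big|\EE_x[\psi(x)u(x,x_j)]\big|+2n'^{3/2}\|u\|_{L^2} .
\]
Apply Lemma~\ref{lem:emp}(a) again, now in $L^2(\pi)$. It bounds the remaining expectation by $n'\|u\|_\square+2\sqrt{n'}\,\|u\|_{L^2}$.
\end{proof}

\end{document}
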